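\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of well-posedness for the binormal flow]{A short proof of low regularity well-posedness\\ for the binormal flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the solutions of the binormal flow that Hasimoto's transform associates with superpositions of Dirac masses. Banica, Luc\`a, Tzvetkov and Vega constructed them at every regularity $s>0$. They obtained a limit curve at the singular time for $s>1/6$ and, by means of a quasi-invariant measure, for random data with $s>0$. We give a short proof of both theorems. An average along the curve and the conservation of mass yield the limit curve and $C^{1/2}$ trajectories for all data with $s\geq0$. The additional H\"older regularity of the random curves follows from a deterministic smoothing estimate, proved by one integration by parts.
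\end{abstract}
\maketitle

\section{Introduction}

\subsection{The framework}
The binormal flow
\begin{equation}\label{BF}
\chi_t=\chi_x\wedge\chi_{xx},\qquad |\chi_x|=1,
\end{equation}
is a model for the motion of a vortex filament $\chi(t,\cdot):\R\to\R^3$. By a weak solution we mean a function $\chi\in C((0,1];H^2_{loc})$ that satisfies \eqref{BF} in the sense of distributions. Hasimoto \cite{H} related \eqref{BF} to the cubic Schr\"odinger equation\footnote{We keep the factor $\frac12$ required by the frame equations \eqref{frame}. Such constants are suppressed in \cite{BLTV2}.}
\begin{equation}\label{NLS}
iu_t+u_{xx}+\tfrac12|u|^2u=0.
\end{equation}
Here $u(t)$ is a filament function of $\chi(t)$, see \S\ref{s:curves}, and $|u|$ is the curvature.

We study the curves associated with solutions of the form
\begin{equation}\label{pc}
u(t,x)=\sum_{j\in\Z}A_j(t)\frac{e^{i\frac{(x-j)^2}{4t}}}{\sqrt t}
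=\frac{e^{i\frac{x^2}{4t}}}{\sqrt t}\;\overline v\Big(\frac1{4t},\frac{x}{2t}\Big),\qquad 0<t\leq1.
\end{equation}
In terms of $v$, equation \eqref{NLS} reads
\begin{equation}\label{NLSv}
iv_\tau+v_{yy}+\frac1{2\tau}|v|^2v=0,\qquad v(\tfrac14)=f,
\end{equation}
for $\tau\geq\frac14$ and $y\in\T=\R/2\pi\Z$. Following \cite{BLTV2}, let $\Omega^s_t$ be the set of arclength parametrized curves with a filament function $u$ such that $e^{-ix^2/4t}u$ is $4\pi t$-periodic and locally in $H^s$. It carries the topology of $H^{2+s}_{loc}(\R,\R^3)$.

For $s>3/2$, Hasimoto's construction applies classically and defines a solution map $\Psi_{1,t}:\Omega_1^s\to\Omega_t^s$. The resulting curves tend to polygonal lines as $t\to0$, see \cite{BV,BLTV1}. The two main theorems of Banica, Luc\`a, Tzvetkov and Vega \cite[Theorems 1.3 and 1.4]{BLTV2} concern smaller values of $s$. The purpose of this note is to prove both of them in a simpler way.

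\subsection{Deterministic results}
The first statement contains \cite[Theorem 1.3]{BLTV2}.

\begin{theorem}\label{thdet}
Let $s\geq0$. The Hasimoto solution map has a unique continuous extension
\[
\Omega_1^s\ni\chi_1\longmapsto\chi\in C((0,1];H^{2+s}_{loc}(\R,\R^3)).
\]
The function $\chi$ is a weak solution of \eqref{BF} with $\chi(1)=\chi_1$, and\footnote{The inclusion is the Sobolev embedding. As usual, its target is the Zygmund class when $\frac32+s$ is an integer.} $\chi(t)\in\Omega_t^s\subset C^{\frac32+s}_{loc}$. In particular, if curves $\chi_1^n\in\Omega_1^\sigma$, $\sigma>3/2$, tend to $\chi_1$ in $\Omega_1^s$, then $\Psi_{1,t}(\chi_1^n)$ tends to $\chi(t)$ in $\Omega_t^s$, locally uniformly in $t\in(0,1]$.

Moreover, set $M=\frac1{4\pi}\int_0^{4\pi}|\chi_1''|^2dx$. For all $x\in\R$ and $0<t_1<t_2\leq1$,
\begin{equation}\label{holder}
|\chi(t_2,x)-\chi(t_1,x)|\leq(1+6\sqrt M)\sqrt{t_2-t_1}.
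\end{equation}
Thus $\chi(t)$ converges uniformly on $\R$ to a Lipschitz curve as $t\to0$, and every trajectory $\chi(\cdot,x)$ belongs to $C^{\frac12}([0,1])$.
\end{theorem}

In \cite{BLTV2} the first part is proved for $s>0$, and the limit and the regularity of the trajectories are obtained for $s>1/6$. That threshold comes from estimating the velocity $|\chi_t|=|u|$ at a point, with the $L^6$ Strichartz estimate and the uniform Sobolev bounds of \cite{BLTV1}. We estimate instead the velocity of the barycenter of a short arc. It is controlled by the mass alone, and no point of the arc is far from the barycenter. The exponent $\frac12$ in \eqref{holder} is attained by the self-similar solutions of \cite{GRV}, for which $f$ is constant.

Averaging in space to obtain continuity in time is a classical device, used for instance by Kruzhkov \cite{Kr}. Jerrard and Smets \cite[Lemma 1]{JS} use spatial averages to recover a binormal flow from its tangent vector. Rough Hasimoto frames were constructed in \cite{NSVZ,CET,BLTV2}. Our Lemma \ref{lemstab} rests on the same antisymmetry as \cite[Theorem 3.1]{BLTV2}, applied to the average of the relative rotation of two frames.

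\subsection{Probabilistic results}
Let $s>0$, and let $g_j^\omega$, $j\in\Z$, be independent standard complex Gaussian variables. As in \cite{BLTV2}, let $\chi_1^\omega$ be a curve with filament function
\begin{equation}\label{random}
e^{i\frac{x^2}4}\sum_{j\in\Z}a_j^\omega e^{-i\frac{jx}2},\qquad
a_j^\omega=\frac{g_j^\omega\,e^{ij^2/4}}{(1+|j|^{2s+1})^{1/2}}.
\end{equation}
We have $\mathbb E\sum_j(1+|j|)^{2\sigma}|a_j^\omega|^2<\infty$ for $\sigma<s$. So almost surely $\chi_1^\omega\in\Omega_1^\sigma$ for all $0\leq\sigma<s$, and Theorem \ref{thdet} provides a solution $\chi^\omega$.

\begin{theorem}\label{thprob}
Let $s>s'>0$. Almost surely, $\chi^\omega(t)\in C^{2+s'}_{loc}(\R)$ for all $t\in(0,1]$, the curve $\chi^\omega(t)$ converges uniformly on $\R$ to a Lipschitz curve as $t\to0$, and all the trajectories $\chi^\omega(\cdot,x)$ belong to $C^{\frac12}([0,1])$.
\end{theorem}

This is \cite[Theorem 1.4]{BLTV2}, with $\frac12$ in place of $\frac12-\varepsilon$. The space written $C^{2+s'}(\R)$ there has to be understood locally, see Remark \ref{remlocal}.

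After Theorem \ref{thdet}, only the regularity in $x$ remains to be proved. The following deterministic estimate reduces it to a property of the free evolution. We write $\langle k\rangle=1+|k|$ and $\|f\|_{H^s}^2=\sum\langle k\rangle^{2s}|\widehat f(k)|^2$, and we give $\T$ its normalized measure.

\begin{theorem}\label{thsmooth}
Let $0\leq\alpha<s$, $f\in H^s(\T)$ and $M=\|f\|_{L^2}^2$. Write the solution of \eqref{NLSv} as
\[
v(\tau)=e^{iM\log(4\tau)}e^{i(\tau-\frac14)\partial_y^2}f+r(\tau).
\]
Then for every $L\geq\frac14$, with $K=\sup_{\frac14\leq\tau\leq L}\|v(\tau)\|_{H^s}$,
\begin{equation}\label{smooth}
\sum_{k\in\Z}\langle k\rangle^\alpha|\widehat r(L,k)|
\leq C_{s,\alpha}K^3\Big(1+\log(4L)+\int_{1/4}^L\|v(\tau)\|_{L^4}^2\frac{d\tau}{\tau^2}\Big)<\infty.
\end{equation}
In particular $r(L)\in C^\alpha(\T)$.
\end{theorem}

The Sobolev smoothing of Erdo\u gan and Tzirakis \cite{ET} gains up to $\min(2s,\frac12)$ derivatives, which does not give continuity when $s$ is small. In \cite{BLTV2} this is overcome by a probabilistic gain of almost half a derivative. We gain summability of the Fourier coefficients instead. Smoothing of this kind was found by Christ \cite{C} for the autonomous equation and short times, through a power series expansion. Our proof of the weighted form \eqref{smooth} is one step of the normal form method, as used in \cite{BIT,GKO,EGT}, followed by H\"older's inequality.

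The only dispersive result that we quote in the proofs is Bourgain's well-posedness theorem, which is also the starting point of \cite{BLTV2}. The quasi-invariant measure, the random multilinear estimates and the globalization argument of \cite[\S\S5--7]{BLTV2} are not needed. In particular, we neither use nor reprove the intermediate quasi-invariance result \cite[Theorem 1.5]{BLTV2}.

\medskip
Section \ref{s:prel} recalls standard facts on curves and on \eqref{NLSv}. We construct the flow in Section \ref{s:constr} and finish the proof of Theorem \ref{thdet} in Section \ref{s:det}. Theorems \ref{thsmooth} and \ref{thprob} are proved in Sections \ref{s:smooth} and \ref{s:prob}.

\section{Preliminaries}\label{s:prel}

\subsection{Curves and filament functions}\label{s:curves}
For $z\in\mathbb C$ we set
\[
\Gamma(z)=\begin{pmatrix}0&\re z&\im z\\-\re z&0&0\\-\im z&0&0\end{pmatrix},
\qquad
J=\begin{pmatrix}0&0&0\\0&0&-1\\0&1&0\end{pmatrix}.
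\]
Matrices are measured in the operator norm, so that $|\Gamma(z)|=|z|$.

Let $\gamma\in H^2_{loc}$ be parametrized by arclength, and let $T=\gamma'$. Complete $T(0)$ to a positive orthonormal basis $(T,e_1,e_2)(0)$, and define $e_1$, $e_2$ and $u$ by
\begin{equation}\label{parallel}
e_j'=-(T'\cdot e_j)\,T,\qquad u=T'\cdot e_1+i\,T'\cdot e_2.
\end{equation}
One calls $u$ a filament function of $\gamma$. The matrix $F\in SO(3)$ with rows $T,e_1,e_2$ solves $F'=\Gamma(u)F$, so $\gamma$ is determined by $\gamma(0)$, $F(0)$ and $u$. A different choice of the basis multiplies both $e_1+ie_2$ and $u$ by a constant $e^{i\theta}$.

\begin{lemma}\label{lemode}
Let $s\geq0$. The solution of the linear system $Y'=AY$, $Y(0)=Y_0$, depends continuously in $H^{1+s}_{loc}$ on $Y_0$ and on $A\in H^s_{loc}$. If $A\in C^s_{loc}$, then $Y\in C^{1+s}_{loc}$.
\end{lemma}

\begin{proof}
Gronwall's inequality gives continuous dependence in $L^\infty_{loc}$, and the equation then gives it in $H^1_{loc}$. Suppose that it holds in $H^\rho_{loc}$ with $\rho\geq1$. Multiplication is continuous from $H^s_{loc}\times H^\rho_{loc}$ to $H^{\min(s,\rho)}_{loc}$, so it holds in $H^{1+\min(s,\rho)}_{loc}$. We reach $1+s$ in finitely many steps. The same iteration works in H\"older spaces.
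\end{proof}

For $\chi_1\in\Omega_1^s$ write $u(x)=e^{ix^2/4}\,\overline f(x/2)$. We call
\[
(P,B,f)=(\chi_1(0),F(0),f)\in\R^3\times SO(3)\times H^s(\T)
\]
\emph{coordinates} of $\chi_1$. Every triple occurs, and by Lemma \ref{lemode} convergence of the coordinates implies convergence of the curves. In particular, the curves with smooth $f$ are dense in $\Omega_1^s$.

Conversely, if $\chi_1^n\to\chi_1$ in $\Omega_1^s$, then the coordinates of $\chi_1^n$ can be chosen to converge to those of $\chi_1$. Indeed, the tangent vectors at $0$ converge, so we can choose $B_n\to B$. Lemma \ref{lemode} applied to \eqref{parallel} then gives $f_n\to f$ in $H^s(\T)$.

\begin{remark}
In \cite[\S2.1]{BLTV2} the topology of $\Omega_t^s$ is described both by $H^{2+s}_{loc}$ and by a distance $d$. The latter compares the curves in $W^{1,\infty}(0,1)$, and the periodic factors of suitable filament functions in $H^s$. By the preceding argument, which applies at any time $t$, convergence in $H^{2+s}_{loc}$ implies convergence for $d$. If $d(\gamma_n,\gamma)\to0$, then by compactness of $SO(3)$ the sequence is precompact in $H^{2+s}_{loc}$. Each limit point is the image of $\gamma$ by a direct rigid motion that fixes $\gamma([0,1])$ pointwise. So the two notions agree unless $\gamma([0,1])$ is a segment. In that case $d$ does not separate $\gamma$ from its rotations about the segment, and the $H^{2+s}_{loc}$ description is the one to use.
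\end{remark}

\subsection{The periodic NLS equation}

\begin{theorem}[Bourgain \cite{B}]\label{thB}
Let $s\geq0$. Equation \eqref{NLSv} is globally well-posed in $H^s(\T)$. For every $L>\frac14$, the map $f\mapsto v$ is continuous from $H^s(\T)$ to
\[
C([\tfrac14,L];H^s(\T))\cap L^4([\tfrac14,L]\times\T).
\]
The mass $M=\|v(\tau)\|^2_{L^2}$ is conserved, and $v$ is smooth if $f$ is smooth.
\end{theorem}

The theorem is stated in \cite{B} for a constant coefficient, see also \cite[\S3.5.1]{ETbook}. The factor $1/\tau$ does not affect the fixed point argument, because multiplication by a smooth compactly supported function of time is bounded on the spaces $X^{s,b}$. The construction for \eqref{NLSv} is written out in \cite[\S2]{BLTV1}.

By \eqref{pc}, it follows that $f\mapsto u$ is continuous from $H^s(\T)$ to $C((0,1];H^s_{loc})$, and that
\begin{equation}\label{mass}
\int_a^{a+4\pi t}|u(t,x)|^2dx=4\pi M,\qquad a\in\R,\quad 0<t\leq1.
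\end{equation}
Taking $t=1$, we see that $M$ is the constant of Theorem \ref{thdet}.

\section{Construction of the flow}\label{s:constr}

\subsection{Hasimoto's construction}
Let $(P,B,f)$ be coordinates with $f$ smooth, and let $u$ be given by \eqref{pc}--\eqref{NLSv}. Equation \eqref{NLS} is the compatibility condition of the system
\begin{equation}\label{frame}
F_x=\Gamma(u)F,\qquad F_t=\big(\Gamma(iu_x)+\tfrac12|u|^2J\big)F,\qquad F(1,0)=B.
\end{equation}
This system therefore has a unique solution $F:(0,1]\times\R\to SO(3)$. Its first row satisfies $T_t=(\re u_x)e_2-(\im u_x)e_1=(T\wedge T_x)_x$. Hence there is a unique $\chi$ such that
\begin{equation}\label{curve}
\chi_x=T,\qquad\chi_t=T\wedge T_x,\qquad\chi(1,0)=P,
\end{equation}
and it solves \eqref{BF}. Multiplying $u$ and $e_1+ie_2$ by $e^{i\theta}$ preserves the differential equations, so $\chi$ depends only on the curve $\chi_1=\chi(1)$. The same equations define $\Psi_{1,t}(\chi_1)=\chi(t)$ when $f\in H^s$ with $s>3/2$, in which case $u$ and $u_x$ are continuous.

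\subsection{Passage to low regularity}
Lemma \ref{lemode} controls the frame at time $t$ once $F(t,0)$ is known. The equation for $F(t,0)$ involves $u_x(t,0)$, but an average removes both the trace and the derivative.

\begin{lemma}\label{lemstab}
Let $(u,F)$ and $(\tilde u,\tilde F)$ be smooth solutions of \eqref{frame} with initial frames $B,\tilde B\in SO(3)$. Let $0<\delta<1$, and let $\|\cdot\|$ denote the norm of $L^\infty([\delta,1];L^2(0,1))$. Then
\[
\sup_{\delta\leq t\leq1}|\tilde F(t,0)-F(t,0)|\leq|\tilde B-B|+C(1+\|u\|+\|\tilde u\|)\,\|\tilde u-u\|.
\]
\end{lemma}

\begin{proof}
Set $w=\tilde u-u$ and $G=F^{-1}\tilde F$, so that $|\tilde F-F|=|G-\mathrm{Id}|$. By \eqref{frame},
\begin{align*}
G_x&=F^{-1}\Gamma(w)\tilde F,\\
G_t&=F^{-1}\big(\Gamma(iw_x)+\tfrac12(|\tilde u|^2-|u|^2)J\big)\tilde F
=\partial_x\big(F^{-1}\Gamma(iw)\tilde F\big)+R.
\end{align*}
Here $|R|\leq\frac32(|u|+|\tilde u|)|w|$, because $|\partial_xF^{-1}|=|u|$ and $|\tilde F_x|=|\tilde u|$.

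Fix $\phi\in C_c^\infty(0,1)$ with $\phi\geq0$ and $\int\phi=1$, and let $g(t)=\int\phi(x)G(t,x)\,dx$. The first identity gives $|G(t,0)-g(t)|\leq\|w\|$. The second gives, after an integration by parts,
\[
|g'(t)|\leq\int_0^1\big(|\phi'||w|+\phi|R|\big)dx\leq C(1+\|u\|+\|\tilde u\|)\|w\|.
\]
The lemma follows, since $|G(t,0)-G(1,0)|\leq2\|w\|+\sup_{[\delta,1]}|g'|$.
\end{proof}

\begin{prop}\label{propconv}
Let $s\geq0$, and let $\chi_1^n\to\chi_1$ in $\Omega_1^s$ with $\chi_1^n$ smooth. The corresponding solutions $\chi_n$ converge in
\[
C((0,1];H^{2+s}_{loc})\cap C^1((0,1];L^2_{loc})
\]
to a weak solution $\chi$ of \eqref{BF} with $\chi(1)=\chi_1$. If $(P,B,f)$ are coordinates of $\chi_1$ and $u$ is given by \eqref{pc}--\eqref{NLSv}, then $u(t)$ is a filament function of $\chi(t)$. If $s>3/2$, then $\chi(t)=\Psi_{1,t}(\chi_1)$.
\end{prop}

\begin{proof}
Choose coordinates $(P_n,B_n,f_n)\to(P,B,f)$. Then $u_n\to u$ in $C((0,1];H^s_{loc})$. By Lemma \ref{lemstab}, the sequence $F_n(\cdot,0)$ is uniformly Cauchy on every interval $[\delta,1]$. By Lemma \ref{lemode}, $F_n$ converges in $C((0,1];H^{1+s}_{loc})$ to a function $F$ with values in $SO(3)$, and $F_x=\Gamma(u)F$.

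Thus $\partial_x\chi_n=T_n$ converges in $C((0,1];H^{1+s}_{loc})$, and $\partial_t\chi_n=T_n\wedge\partial_xT_n$ converges in $C((0,1];L^2_{loc})$. Since $\chi_n(1)\to\chi_1$, the sequence $\chi_n$ converges as stated. The limit satisfies \eqref{curve}, so it solves \eqref{BF} and has filament function $u(t)$.

If $s>3/2$, then $u_n$ and $\partial_xu_n$ converge locally uniformly. Hence $F$ is the classical solution of \eqref{frame}, and $\chi(t)=\Psi_{1,t}(\chi_1)$.
\end{proof}

\section{Proof of Theorem \ref{thdet}}\label{s:det}
The limit in Proposition \ref{propconv} depends only on $\chi_1$, since two approximating sequences can be interlaced. Smooth curves are dense in $\Omega_1^s$ and the spaces involved are metrizable. A diagonal argument therefore shows that $\chi_1\mapsto\chi$ is continuous, and density shows that the extension is unique. It agrees with $\Psi_{1,t}$ on $\Omega_1^\sigma$, $\sigma>3/2$, by the last assertion of the proposition. Finally $\chi(t)\in\Omega_t^s$ by \eqref{pc}. This proves the first part of the theorem.

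We turn to \eqref{holder}. Fix $x$, let $h=t_2-t_1$, and consider the barycenter
\[
X(t)=\frac1h\int_x^{x+h}\chi(t,z)\,dz.
\]
Since $|\chi_x|=1$, we have $|\chi(t,x)-X(t)|\leq h/2$. The interval $[x,x+h]$ is covered by at most $1+h/(4\pi t)$ intervals of length $4\pi t$. As $|\chi_t|=|u|$, the Cauchy--Schwarz inequality and \eqref{mass} give
\[
|X'(t)|\leq\Big(\frac1h\int_x^{x+h}|u(t,z)|^2dz\Big)^{1/2}
\leq\Big(\frac Mt+\frac{4\pi M}h\Big)^{1/2}.
\]
Therefore
\[
|\chi(t_2,x)-\chi(t_1,x)|\leq h+\sqrt M\int_{t_1}^{t_2}\Big(\frac1{\sqrt t}+\sqrt{\frac{4\pi}h}\Big)dt
\leq h+(2+\sqrt{4\pi})\sqrt{Mh}.
\]
This implies \eqref{holder}, because $h\leq1$ and $2+\sqrt{4\pi}<6$. The curves $\chi(t)$ are thus uniformly Cauchy as $t\to0$. Their limit is $1$-Lipschitz, and \eqref{holder} extends to $t_1=0$. \qed

\section{Smoothing for the periodic NLS equation}\label{s:smooth}
In this section we prove Theorem \ref{thsmooth}. By Theorem \ref{thB}, the right-hand side of \eqref{smooth} is finite and continuous with respect to $f\in H^s$, and so is each coefficient $\widehat r(L,k)$. By Fatou's lemma we may therefore assume that $f$ is smooth. Implicit constants depend only on $s$ and $\alpha$, and $\tau\in[\frac14,L]$ throughout.

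\subsection{The gauged Fourier coefficients}
Let $\theta_k(\tau)=k^2\tau-M\log(4\tau)$ and $b_k(\tau)=e^{i\theta_k(\tau)}\,\widehat v(\tau,k)$. Then $|\widehat r(L,k)|=|b_k(L)-b_k(\frac14)|$, and \eqref{NLSv} becomes
\begin{equation}\label{b1}
b_k'=\frac{i}{2\tau}e^{i\theta_k}\Big(\widehat{|v|^2v}(k)-2M\widehat v(k)\Big).
\end{equation}
We shall use the two bounds
\begin{equation}\label{bounds}
\|\langle k\rangle^sb_k\|_{\ell^2}\leq K,\qquad
\|\langle k\rangle^sb_k'\|_{\ell^\infty}\lesssim\frac K\tau\|v(\tau)\|_{L^4}^2.
\end{equation}
The first is the definition of $K$. For the second, fix $k$ and let $z$ be the part of $v$ with frequencies $|j|<|k|/3$. The $k$-th Fourier coefficient of $|z|^2z$ vanishes. By M.~Riesz's theorem, the partial sums of Fourier series are uniformly bounded on $L^4(\T)$, so $\|z\|_{L^4}\lesssim\|v\|_{L^4}$. Hence
\[
\big|\widehat{|v|^2v}(k)\big|\leq\big\||v|^2v-|z|^2z\big\|_{L^1}
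\lesssim\|v\|_{L^4}^2\|v-z\|_{L^2}\lesssim\langle k\rangle^{-s}K\|v\|_{L^4}^2.
\]
The term $M\widehat v(k)$ obeys the same bound, because $M\leq\|v\|_{L^4}^2$. This proves \eqref{bounds}.

Next we expand the cubic term in \eqref{b1}, writing the three frequencies as $k+m$, $k+m+n$ and $k+n$. The terms with $mn=0$ add up to $(2M-|\widehat v(k)|^2)\widehat v(k)$. Since
\[
k^2-(k+m)^2+(k+m+n)^2-(k+n)^2=2mn,
\]
we obtain
\begin{equation}\label{b2}
b_k'=\frac i{2\tau}\Big(\sum_{mn\neq0}e^{2imn\tau}q_{kmn}-|b_k|^2b_k\Big),
\qquad q_{kmn}=b_{k+m}\,\overline{b_{k+m+n}}\,b_{k+n}.
\end{equation}

\subsection{Proof of \eqref{smooth}}
We integrate \eqref{b2} over $[\frac14,L]$, take absolute values, and sum in $k$ with the weight $\langle k\rangle^\alpha$. The last term contributes at most $K^3\log(4L)$, since $\sum_k\langle k\rangle^\alpha|b_k|^3\leq K^3$.

In the other terms we integrate by parts. With $q=q_{kmn}$,
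\begin{equation}\label{ibp}
\Big|\int_{1/4}^Le^{2imn\tau}q\,\frac{d\tau}\tau\Big|
\lesssim\frac1{|mn|}\Big(|q(\tfrac14)|+|q(L)|+\int_{1/4}^L\Big(\frac{|q|}{\tau^2}+\frac{|q'|}\tau\Big)d\tau\Big).
\end{equation}
Let $W=\langle k+m\rangle\langle k+m+n\rangle\langle k+n\rangle$. By the triangle inequality, each of $\langle k\rangle$, $|m|$ and $|n|$ is at most $W$. With $\varepsilon=(s-\alpha)/2>0$ we therefore have
\begin{equation}\label{weight}
\frac{\langle k\rangle^\alpha}{|mn|}\leq\frac{W^s}{|mn|^{1+\varepsilon}}.
\end{equation}
For fixed $m$ and $n$ we apply H\"older's inequality in $k$, with one factor of $q_{kmn}$ in $\ell^\infty$ and the other two in $\ell^2$. In each term of $q_{kmn}'$, the factor placed in $\ell^\infty$ is the differentiated one. By \eqref{bounds},
\begin{equation}\label{qsum}
\sum_kW^s|q_{kmn}|\leq K^3,\qquad
\sum_kW^s|q_{kmn}'|\lesssim\frac{K^3}\tau\|v(\tau)\|_{L^4}^2.
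\end{equation}
Combining \eqref{ibp}, \eqref{weight} and \eqref{qsum}, we get
\[
\sum_k\langle k\rangle^\alpha\Big|\int_{1/4}^Le^{2imn\tau}q_{kmn}\frac{d\tau}\tau\Big|
\lesssim\frac{K^3}{|mn|^{1+\varepsilon}}\Big(1+\int_{1/4}^L\|v(\tau)\|_{L^4}^2\frac{d\tau}{\tau^2}\Big).
\]
The right-hand side is summable over $m,n\neq0$, and \eqref{smooth} follows. Finally $r(L)\in C^\alpha(\T)$, because $\|e^{iky}\|_{C^\alpha}\lesssim\langle k\rangle^\alpha$. \qed

\section{Proof of Theorem \ref{thprob}}\label{s:prob}
The limit curve and the regularity of the trajectories are given by Theorem \ref{thdet}. It remains to prove the regularity in $x$.

The datum of \eqref{NLSv} that corresponds to \eqref{random} is $f^\omega=\sum_j\overline{a_j^\omega}e^{ijy}$. Its free evolution is
\[
S(\tau,y)=e^{i(\tau-\frac14)\partial_y^2}f^\omega(y)
=\sum_{j\in\Z}\frac{\overline{g_j^\omega}}{(1+|j|^{2s+1})^{1/2}}\,e^{i(jy-j^2\tau)}.
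\]
We estimate it by the classical argument for random Fourier series, which goes back to \cite{PZ} and is also used in \cite[\S7.3]{BLTV2}. For $N=1,2,4,\dots$ let $S_N$ be the part of the sum with $N\leq\langle j\rangle<2N$. At each point, $S_N$ is a centered Gaussian variable of variance $O(N^{-2s})$. Hence $\mathbb E\|S_N\|_{L^p(\T^2)}\lesssim_pN^{-s}$ for $1\leq p<\infty$. Moreover $S_N$ is a trigonometric polynomial of degree $O(N^2)$ in $\tau$ and $O(N)$ in $y$, so Bernstein's inequalities give
\[
\sup_\tau\|S_N(\tau)\|_{C^{s'}(\T)}\lesssim N^{s'}\|S_N\|_{L^\infty(\T^2)}\lesssim N^{s'+\frac3p}\|S_N\|_{L^p(\T^2)}.
\]
If we take $3/p<s-s'$, the expectations are summable in $N$. Thus, almost surely, $\sup_\tau\|S(\tau)\|_{C^{s'}}<\infty$.

Fix $\sigma\in(s',s)$ and an outcome $\omega$ for which this bound holds and $f^\omega\in H^\sigma$. Theorem \ref{thsmooth}, with exponents $s'<\sigma$, shows that $v^\omega(\tau)\in C^{s'}(\T)$ for every $\tau\geq\frac14$. By \eqref{pc}, $u^\omega(t)\in C^{s'}_{loc}$ for every $t\in(0,1]$. By Lemma \ref{lemode} the frame of $\chi^\omega(t)$ is in $C^{1+s'}_{loc}$, and so $\chi^\omega(t)\in C^{2+s'}_{loc}$. \qed

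\begin{remark}\label{remlocal}
The function $\chi^\omega_{xx}(t)$ is bounded on $\R$, since its modulus is continuous and periodic. Its H\"older continuity, however, cannot be uniform on $\R$. The frame is globally Lipschitz, so uniform continuity of $\chi^\omega_{xx}(t)$ would pass to $u^\omega(t)$ by \eqref{parallel}. But the product of $e^{ix^2/4t}$ and a nonzero continuous periodic function is not uniformly continuous.
\end{remark}

\begin{remark}
For $f\in H^\sigma$ with $\sigma>0$, the norm $\|v(\tau)\|_{H^\sigma}$ is bounded uniformly in time \cite[Theorem 1.4 and Lemma 2.4]{BLTV1}. Bourgain's local theory also bounds $\|v\|_{L^4([\tau,\tau+1]\times\T)}$ in terms of $M$. With these two facts, \eqref{smooth} gives $\|v^\omega(\tau)\|_{C^{s'}}=O(\log\tau)$ almost surely as $\tau\to\infty$. The growth rate in \cite[Theorem 7.1]{BLTV2} is $\tau^\varepsilon$.
\end{remark}

\begin{thebibliography}{99}

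\bibitem{BIT} A. Babin, A. Ilyin and E. Titi, {\it On the regularization mechanism for the periodic Korteweg--de Vries equation}, Comm. Pure Appl. Math. 64 (2011), 591--648.

\bibitem{BLTV1} V. Banica, R. Luc\`a, N. Tzvetkov and L. Vega, {\it Blow-up for the 1D cubic NLS}, Comm. Math. Phys. 405 (2024), Paper No. 11.

\bibitem{BLTV2} V. Banica, R. Luc\`a, N. Tzvetkov and L. Vega, {\it On low regularity well-posedness of the binormal flow}, arXiv:2505.23284 (2025).

\bibitem{BV} V. Banica and L. Vega, {\it Evolution of polygonal lines by the binormal flow}, Ann. PDE 6 (2020), Paper No. 6.

\bibitem{B} J. Bourgain, {\it Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations, I: Schr\"odinger equations}, Geom. Funct. Anal. 3 (1993), 107--156.

\bibitem{CET} V. Chousionis, M. B. Erdo\u gan and N. Tzirakis, {\it Fractal solutions of linear and nonlinear dispersive partial differential equations}, Proc. Lond. Math. Soc. 110 (2015), 543--564.

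\bibitem{C} M. Christ, {\it Power series solution of a nonlinear Schr\"odinger equation}, in Mathematical aspects of nonlinear dispersive equations, Ann. of Math. Stud. 163, Princeton Univ. Press, 2007, 131--155.

\bibitem{EGT} M. B. Erdo\u gan, T. B. G\"urel and N. Tzirakis, {\it Smoothing for the fractional Schr\"odinger equation on the torus and the real line}, Indiana Univ. Math. J. 68 (2019), 369--392.

\bibitem{ET} M. B. Erdo\u gan and N. Tzirakis, {\it Talbot effect for the cubic nonlinear Schr\"odinger equation on the torus}, Math. Res. Lett. 20 (2013), 1081--1090.

\bibitem{ETbook} M. B. Erdo\u gan and N. Tzirakis, Dispersive Partial Differential Equations: Wellposedness and Applications, London Math. Soc. Student Texts 86, Cambridge Univ. Press, 2016.

\bibitem{GKO} Z. Guo, S. Kwon and T. Oh, {\it Poincar\'e--Dulac normal form reduction for unconditional well-posedness of the periodic cubic NLS}, Comm. Math. Phys. 322 (2013), 19--48.

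\bibitem{GRV} S. Guti\'errez, J. Rivas and L. Vega, {\it Formation of singularities and self-similar vortex motion under the localized induction approximation}, Comm. Partial Differential Equations 28 (2003), 927--968.

\bibitem{H} H. Hasimoto, {\it A soliton on a vortex filament}, J. Fluid Mech. 51 (1972), 477--485.

\bibitem{JS} R. L. Jerrard and D. Smets, {\it On Schr\"odinger maps from $T^1$ to $S^2$}, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012), 637--680.

\bibitem{Kr} S. N. Kruzhkov, {\it First order quasilinear equations in several independent variables}, Mat. Sb. 81 (1970), 228--255.

\bibitem{NSVZ} A. Nahmod, J. Shatah, L. Vega and C. Zeng, {\it Schr\"odinger maps and their associated frame systems}, Int. Math. Res. Not. (2007), Art. ID rnm088.

\bibitem{PZ} R. Paley and A. Zygmund, {\it On some series of functions (1)}, Proc. Cambridge Philos. Soc. 26 (1930), 337--357.

\end{thebibliography}
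\end{document}
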